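\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hD}{\widehat{D(\lambda)}}

\begin{document}

\title{Affinoid Dixmier annihilators via Tate-Weyl algebras}
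\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\cL$ be a Lie lattice in a nilpotent Lie algebra over a $p$-adic field $K$. Jones proved that a weakly rational ideal of the affinoid envelope $\widehat{U(\cL)}_K$ meets $\widehat{U(\pi^n\cL)}_K$ in the annihilator of a Dixmier module for all large $n$. We give a short proof, by factoring the quotient map through a simple Tate-Weyl algebra. A separate counting argument shows that every weakly rational ideal of $\widehat{U(\cL)}_K$ is maximal. This yields the deformed Dixmier-Moeglin equivalence for every nilpotent $\cL$, which Jones obtained in the metabelian case.
\end{abstract}

\tableofcontents

\section{Motivation}

In what follows $K$ is a finite extension of $\mathbb{Q}_p$, with ring of integers $\cO$, uniformiser $\pi$ and residue field $\kappa$. Lie algebras are finite dimensional, and ideals are two-sided unless we say otherwise.

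\subsection{Classical motivation -- Primitive ideals}

A prime ideal $P$ of a Noetherian $K$-algebra $R$ is called
\begin{itemize}
\item \emph{primitive} when it is the annihilator of a simple left module;
\item \emph{weakly rational} when the centre $Z(R/P)$ is a field algebraic over $K$;
\item \emph{rational} when the Goldie quotient ring of $R/P$ has centre algebraic over $K$;
\item \emph{locally closed} when it differs from the intersection of the primes strictly above it.
\end{itemize}
For enveloping algebras, the primitive, rational and locally closed primes coincide \cite{Dixmier,Moeglin}. This is the \emph{Dixmier-Moeglin equivalence}. For nilpotent $\fg$, Dixmier showed further that a primitive quotient of $U(\fg)$ is a Weyl algebra over its centre, and that it acts on a module induced from a linear form.

Now let $\cL$ be an $\cO$-Lie lattice in $\fg$, that is, a finitely generated $\cO$-Lie subalgebra spanning $\fg$. The \emph{affinoid envelope} of $\cL$ is the term $n=0$ of the decreasing chain of Banach algebras
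\[
\hU_n:=\widehat{U(\pi^n\cL)}_K=\Big(\varprojlim_j U(\pi^n\cL)/\pi^jU(\pi^n\cL)\Big)\otimes_{\cO}K .
\]
In the terminology of Jones \cite{Jones}, $\hU_0$ satisfies the \emph{deformed Dixmier-Moeglin equivalence} if for each prime $P$ of $\hU_0$ and all large $n$, the conditions primitive, weakly rational and locally closed are equivalent for $P\cap\hU_n$. For nilpotent $\fg$, this was proved by Lewis \cite{Lewis} when $\fg$ has an abelian ideal of codimension one, and by Jones \cite[Theorem B]{Jones} when $[\fg,\fg]$ is abelian.

\subsection{Second motivation -- Nilpotent Iwasawa algebras}

The rational Iwasawa algebra $KG$ of a uniform pro-$p$ group is dense in an affinoid envelope \cite[Section 10]{AW}. For nilpotent $G$, Jones \cite{Jones2} used Theorem \ref{A} below to prove that the primitive ideals of $KG$ are maximal. A shorter proof of Theorem \ref{A} therefore also shortens the route to that result.

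\subsection{Main results}

A $K$-linear map $\lambda:\fg\to\overline{K}$ that is integral on $\pi^n\cL$ gives rise to an \emph{affinoid Dixmier module} $\hD_n$ over $\hU_n$; see Definition \ref{def-Dix}. Our main purpose is a new proof of \cite[Theorem A]{Jones}, which we state with an explicit field of definition for $\lambda$.

\begin{maintheorem}\label{A}
Suppose that $\fg$ is nilpotent and that $P$ is a weakly rational ideal of $\widehat{U(\cL)}_K$. Then $F:=Z(\widehat{U(\cL)}_K/P)$ is finite over $K$, and there are $N\in\mathbb{N}$ and $\lambda\in\operatorname{Hom}_{\cO}(\pi^N\cL,\cO_F)$ with
\[
P\cap\widehat{U(\pi^n\cL)}_K=\Ann_{\widehat{U(\pi^n\cL)}_K}\hD_n\qquad\text{for every }n\geq N.
\]
Any polarisation at $\lambda$ may be used to form $\hD_n$.
\end{maintheorem}

The proof in \cite{Jones} first writes every prime ideal as an intersection of Dixmier annihilators. That step uses the irreducibility of affinoid Dixmier modules, a control theorem, non-commutative valuations and an affinoid form of Quillen's Lemma. The members of the intersection are then compared using the rigid geometry of a coadjoint orbit and convergence estimates for the adjoint action.

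None of these tools is needed here. We reduce to the case $F=K$ and put $\fp=P\cap U(\fg)$, so that $U(\fg)/\fp$ is a Weyl algebra. Clearing denominators twice produces a completion $W_m$ of this Weyl algebra and a factorisation
\[
\hU_N\longrightarrow W_m\longrightarrow\hU_0/P .
\]
The ring $W_m$ is simple, so the second arrow is injective. The first arrow depends on $P$ only through $\fp$. Hence all proper ideals containing $\fp$ have the same intersection with $\hU_N$, and it suffices to find a \emph{classical} Dixmier module killed by $\fp$. The proof occupies sections 2 and 3, which include a proof of the classical theorem supplying this module.

In section 4, which is not needed for Theorem \ref{A}, we remove the hypothesis that $[\fg,\fg]$ is abelian from \cite[Theorem B]{Jones}.

\begin{maintheorem}\label{B}
Suppose that $\fg$ is nilpotent.
\begin{enumerate}
\item[$(i)$] Every weakly rational ideal $P$ of $\widehat{U(\cL)}_K$ is maximal. The ring $\hU_n/(P\cap\hU_n)$ is simple for all $n\geq0$, and is a domain for all large $n$.
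\item[$(ii)$] If $[\cL,\cL]\subseteq\pi\cL$, then the maximal, primitive, rational, weakly rational and locally closed primes of $\widehat{U(\cL)}_K$ coincide.
\item[$(iii)$] For arbitrary $\cL$, the deformed Dixmier-Moeglin equivalence holds for $\widehat{U(\cL)}_K$.
\end{enumerate}
\end{maintheorem}

\noindent\textbf{Note:} The idea of comparing affinoid envelopes with completed Weyl algebras is not new. The closest precedent is the thesis of Lewis \cite{Lewis}. He describes certain primitive quotients by completed rings of differential operators, and he matches the coadmissibly primitive ideals of $\varprojlim\hU_n$ with the primitive ideals of $U(\fg)$ for nilpotent $\fg$. Our Proposition \ref{comparison} is a finite level statement in the same spirit. For powerful $\cL$, Jones \cite[Corollary 3.4]{Jones} embeds the quotient by a Dixmier annihilator \emph{into} a Tate-Weyl algebra. The saving here comes from also mapping \emph{out of} one.

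\section{Preliminaries}

From now on $\fg$ is nilpotent of dimension $d$, and $U:=U(\fg)$.

\subsection{Lattices and Completions}

Let $x_1,\dots,x_d$ be an $\cO$-basis of $\cL$, and write $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$. The Poincar\'e-Birkhoff-Witt (PBW) theorem gives
\begin{equation}\label{series}
\hU_n=\Big\{\sum_{\alpha\in\mathbb{N}^d}c_\alpha x^\alpha\ :\ c_\alpha\in K,\ \pi^{-n|\alpha|}c_\alpha\to0\Big\}.
\end{equation}
So $U\subseteq\hU_n\subseteq\hU_0$, the second inclusion is continuous, and $U$ is dense in each $\hU_n$.

Our Banach algebras have ultrametric, submultiplicative norms with $\|1\|\leq1$. We use two standard facts about them.
\begin{itemize}
\item The algebra $\hU_n$ and its unit ball $\widehat{U(\pi^n\cL)}$ are Noetherian, and their one-sided ideals are closed \cite[Ch.~II, Theorem 2.1.2 and Proposition 2.2.1]{LVO}. In particular, quotient rings of $\hU_n$ are Banach algebras.
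\item Let $\mathcal{A}$ be an $\cO$-algebra that is free as an $\cO$-module. If a homomorphism from $\mathcal{A}\otimes K$ to a Banach algebra sends $\cO$-algebra generators of $\mathcal{A}$ into the unit ball, then it sends $\mathcal{A}$ into the unit ball. It therefore extends continuously to the completion $\widehat{\mathcal{A}}\otimes K$.
\end{itemize}

\subsection{Tate-Weyl algebras}\label{sec-Weyl}

The Weyl algebra $A_r(K)$ has generators $w_1,\dots,w_{2r}$, where $[w_{i+r},w_i]=1$ for $i\leq r$ and all other pairs commute. It is simple with centre $K$, and the ordered monomials $w^\gamma$ form a basis. We allow $r=0$.

Fix $m\geq1$ and put $t_i:=\pi^mw_i$. As $[t_i,t_j]\in\pi\cO$, the lattice $\cW_m:=\bigoplus_\gamma\cO t^\gamma$ is a subring, and $\cW_m/\pi\cW_m$ is a polynomial ring over $\kappa$. Hence the \emph{Tate-Weyl algebra}
\[
W_m:=\widehat{\cW_m}\otimes_{\cO}K=\Big\{\sum_{\gamma\in\mathbb{N}^{2r}}c_\gamma t^\gamma\ :\ c_\gamma\in K,\ c_\gamma\to0\Big\}
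\]
is a domain. Consider the inner derivations
\begin{equation}\label{partials}
\partial_i:=\pi^{-2m}\ad(t_{i+r}),\qquad\partial_{i+r}:=-\pi^{-2m}\ad(t_i)\qquad(1\leq i\leq r).
\end{equation}
They satisfy $\partial_i(t_j)=\delta_{ij}$, so they act on ordered monomials as formal partial derivatives. The next lemma is well known; compare \cite[Section 2.5]{Jones}.

\begin{lemma}\label{simple}
The ring $W_m$ is simple.
\end{lemma}

\begin{proof}
Let $f=\sum c_\gamma t^\gamma\neq0$. Among the finitely many indices at which $|c_\gamma|$ is largest, choose $\beta$ of greatest total degree. The ideal generated by $f$ contains
\[
\frac{\partial^\beta f}{\beta!\,c_\beta}=1+\sum_{\gamma\geq\beta,\ \gamma\neq\beta}\binom{\gamma}{\beta}\frac{c_\gamma}{c_\beta}\,t^{\gamma-\beta}.
\]
This element lies in $1+\pi\widehat{\cW_m}$, so it is a unit.
\end{proof}

\subsection{Polarisations and Dixmier modules}

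\begin{definition}\label{def-Dix}
Let $\lambda\in\fg^*$. A \emph{polarisation} at $\lambda$ is a subalgebra $\fb$ with $\fb=\{u\in\fg:\lambda([u,\fb])=0\}$. Let $\fb$ act through $\lambda$ on a line $Kv$, and put $\cB=\fb\cap\cL$. The \emph{classical} and \emph{affinoid Dixmier modules} are
\[
D(\lambda):=U\otimes_{U(\fb)}Kv,\qquad\hD_n:=\hU_n\otimes_{\widehat{U(\pi^n\cB)}_K}Kv,
\]
the latter being defined when $\lambda(\pi^n\cL)\subseteq\cO$. If $\lambda$ takes values in a finite extension $F$, we form these modules for $\fg\otimes F$ and $\cL\otimes\cO_F$ and restrict scalars.
\end{definition}

\begin{lemma}\label{levels}
Suppose that $\lambda(\cL)\subseteq\cO$, and let $J:=\Ann_{\hU_0}\hD_0$. Then $J$ is a proper ideal containing $\Ann_UD(\lambda)$, and $J\cap\hU_n=\Ann_{\hU_n}\hD_n$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Choose the basis of $\cL$ so that $x_{s+1},\dots,x_d$ is a basis of $\cB$. Put $y_i=x_i$ for $i\leq s$, and $y_i=x_i-\lambda(x_i)$ for $i>s$. The elements $\pi^{n|\alpha|}y^\alpha$ form an $\cO$-basis of $U(\pi^n\cL)$, so \eqref{series} also holds with $y$ in place of $x$.

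The module $\hD_n$ is the quotient of $\hU_n$ by the left ideal generated by the kernel of $\lambda:\widehat{U(\pi^n\cB)}_K\to K$. This left ideal is closed, so it is the closed span of those $y^\alpha$ that involve some $y_i$ with $i>s$. Therefore
\[
\hD_n=\Big\{\sum_{\alpha\in\mathbb{N}^s}c_\alpha x^\alpha v\ :\ \pi^{-n|\alpha|}c_\alpha\to0\Big\},
\]
with unique coefficients. Thus $0\neq D(\lambda)\subseteq\hD_n\subseteq\hD_0$, and $D(\lambda)$ is dense in $\hD_0$. Each element of $\hU_0$ acts continuously on $\hD_0$, and the lemma follows.
\end{proof}

The following theorem involves no completions. Both the statement and the method of proof are Dixmier's; see \cite[Theorems 4.7.9 and 6.1.7]{Dixmier}. We give the argument for completeness, and to make clear that $\lambda$ is defined over $K$.

\begin{theorem}[Dixmier]\label{classical}
Let $\phi:U\to A$ be a surjection of $K$-algebras with $Z(A)=K$. Then $A\cong A_r(K)$ for some $r$, and $\ker\phi$ kills $D(\lambda)$ for some $\lambda\in\fg^*$ and some polarisation at $\lambda$.
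\end{theorem}

\begin{proof}
We use induction on $\dim\fg$. If $A=K$, take $\lambda=\phi|_{\fg}$ and $\fb=\fg$. Otherwise $\fz:=\{u\in\fg:\phi(u)\in K\}$ is a proper ideal of $\fg$, and by nilpotence there is $y\in\fg\setminus\fz$ with $[\fg,y]\subseteq\fz$. The linear form $u\mapsto\phi([u,y])$ is non-zero because $\phi(y)\notin Z(A)$, and it kills $[\fg,\fg]$ by the Jacobi identity. Its kernel $\fg'$ is thus an ideal of codimension one containing $\fz$ and $y$. Choose $x\in\fg$ such that $X=\phi(x)$ and $Y=\phi(y)$ satisfy $[X,Y]=1$.

The element $Y$ is central in $A':=\phi(U(\fg'))$, and $\delta:=\ad(X)$ is a locally nilpotent derivation of $A'$ with $\delta(Y)=1$. Hence
\[
\epsilon(a):=\sum_{j\geq0}(-Y)^j\delta^j(a)/j!
\]
defines a homomorphism from $A'$ onto $S:=\{a\in A':\delta(a)=0\}$. Also $a=\sum_jY^j\epsilon(\delta^ja)/j!$, so $A'=S[Y]$. It follows that $A$ is generated by $S$ and the copy of $A_1(K)$ generated by $X,Y$, and these two subalgebras commute. As $A_1(K)$ is central simple, $A\cong A_1(K)\otimes_KS$. In particular $Z(S)=K$, and $A$ is a free right $A'$-module on the powers of $X$.

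Apply the inductive hypothesis to $\epsilon\phi:U(\fg')\to S$. It shows that $S$, and hence $A$, is a Weyl algebra. It also gives $\mu\in\fg'^*$ and a polarisation $\fb\subseteq\fg'$ at $\mu$ such that $U(\fg')$ acts on $D(\mu)$ through $\epsilon\phi$. Extend $\mu$ to $\lambda\in\fg^*$. Since $U$ is a free right $U(\fg')$-module on the powers of $x$,
\[
U\otimes_{U(\fb)}Kv=U\otimes_{U(\fg')}D(\mu)\cong A\otimes_{A'}D(\mu),
\]
and this module is killed by $\ker\phi$.

It remains to see that $\fb$ is a polarisation at $\lambda$. Each $z\in\fz$ acts on $D(\mu)$ as the scalar $\phi(z)$, which by PBW forces $z\in\fb$ and $\mu(z)=\phi(z)$. So for $u\in\fg$ we have $\lambda([u,y])=\phi([u,y])$, which vanishes exactly when $u\in\fg'$. Taking $u\in\fb$ shows that $y\in\fb$. Consequently, any $u\in\fg$ with $\lambda([u,\fb])=0$ lies in $\fg'$, and therefore in $\fb$.
\end{proof}

\section{Weakly Rational Ideals}

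\subsection{Comparison of ideals}

The following proposition is the heart of the proof.

\begin{proposition}\label{comparison}
Let $\fp$ be the kernel of a surjection $\phi:U\to A_r(K)$. There are integers $m\geq1$, $N\geq0$ and a homomorphism $\Phi:\hU_N\to W_m$ such that
\[
I\cap\hU_N=\ker\Phi
\]
for every proper ideal $I$ of $\hU_0$ containing $\fp$.
\end{proposition}

\begin{proof}
First choose $m\geq1$ so that every $t_i=\pi^mw_i$ lies in $\phi(U(\cL))$. Then choose $N$ so that $\phi(\pi^N\cL)\subseteq\cW_m$. By the second choice, $\phi$ extends to a continuous homomorphism $\Phi:\hU_N\to W_m$.

Given $I$, the natural map $U\to\hU_0/I$ factors as $\psi\phi$ for some $\psi:A_r(K)\to\hU_0/I$. By the first choice, each $\psi(t_i)$ lies in the unit ball, so $\psi$ extends to a continuous homomorphism $\Psi:W_m\to\hU_0/I$. The composite $\Psi\Phi$ is the natural map $\hU_N\to\hU_0/I$, since both are continuous and they agree on $U$. Finally $\hU_0/I\neq0$, so $\Psi$ is injective by Lemma \ref{simple}. Hence $I\cap\hU_N=\ker\Phi$.
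\end{proof}

\subsection{Base Change}\label{base-change}

Let $P$ be a weakly rational ideal of $\hU_0$, and put $F=Z(\hU_0/P)$. Being closed in $\hU_0/P$, the field $F$ is a Banach space over $K$. Its dimension is at most countable, because $K$ has only finitely many extensions of each degree in $\overline{K}$. By Baire's theorem, $F/K$ is finite.

By \eqref{series}, $\hU_n\otimes_KF$ is the affinoid envelope over $F$ of $\pi^n\cL\otimes\cO_F$. Let $P'$ be the kernel of the multiplication map $\hU_0\otimes_KF\to\hU_0/P$. Then
\[
(\hU_0\otimes_KF)/P'\cong\hU_0/P\qquad\text{and}\qquad P'\cap\hU_n=P\cap\hU_n .
\]
So $P'$ is a weakly rational ideal whose quotient has centre equal to the new ground field $F$.

\subsection{Proof of Theorem \ref{A}}

The lattices $\pi^n\cL\otimes\cO_F$ form a subsequence of the lattices $\pi_F^n(\cL\otimes\cO_F)$. So the theorem for the ideal $P'$ of section \ref{base-change} implies the theorem for $P$, on intersecting with $\hU_n$. We may therefore assume that $F=K$.

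Put $\fp=P\cap U$. The algebra $U/\fp$ is dense in $\hU_0/P$, so its centre is $K$. By Theorem \ref{classical}, $U/\fp$ is a Weyl algebra and $\fp$ kills some $D(\lambda)$. Choose $n_0$ with $\lambda(\pi^{n_0}\cL)\subseteq\cO$, and let $J=\Ann_{\hU_{n_0}}\hD_{n_0}$.

We apply Lemma \ref{levels} and Proposition \ref{comparison} to the lattice $\pi^{n_0}\cL$. Both $J$ and $P\cap\hU_{n_0}$ are proper ideals of $\hU_{n_0}$ containing $\fp$. So there is $N\geq n_0$ such that
\[
P\cap\hU_n=J\cap\hU_n=\Ann_{\hU_n}\hD_n\qquad\text{for all }n\geq N .
\]

Finally, the annihilator of a classical Dixmier module over a nilpotent Lie algebra does not depend on the polarisation \cite[Theorem 6.1.4]{Dixmier}. Thus $\fp$ kills $D(\lambda)$ for every polarisation at $\lambda$, over any finite extension of $K$, and the same argument applies with the same $N$.\qed

\section{Maximal Ideals}

We now turn to Theorem \ref{B}. For an ideal $I$ of $\hU_0$, let $\cC_I$ be the image of $\widehat{U(\cL)}$ in $\hU_0/I$. Then $\cC_I/\pi\cC_I$ is a quotient of $U(\cL/\pi\cL)$. We measure its growth by
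\[
h_I(k):=\dim_\kappa\big(\text{the span in }\cC_I/\pi\cC_I\text{ of the }x^\alpha\text{ with }|\alpha|\leq k\big).
\]

\subsection{A Bernstein inequality}

The next proof is modelled on Joseph's counting proof of Bernstein's inequality; see \cite[Chapter 8]{KL}. Ardakov and Wadsley \cite[Theorem B]{AW} proved a Bernstein inequality for finitely generated modules over Tate-Weyl algebras. We have no such finite generation available for $\hU_0/I$, so we argue directly.

\begin{proposition}\label{Bernstein}
Let $\fp$ be the kernel of a surjection $\phi:U\to A_r(K)$, and let $I$ be a proper ideal of $\hU_0$ containing $\fp$. Then $\liminf_{k\to\infty}h_I(k)/k^{2r}>0$.
\end{proposition}

\begin{proof}
Write $C=\hU_0/I$, $\cC=\cC_I$ and $\overline{\cC}=\cC/\pi\cC$. The ring $\cE:=\cC\otimes_{\cO}\cC^{\mathrm{op}}$ acts on $\cC$ by $(a\otimes b)(c)=acb$, and it is a left $\cC$-module through the first factor. Let $\cE_l$ be the ideal of elements that map $\cC$ into $\pi^l\cC$. Fix a power $q\geq d$ of $p$.

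\medskip
\noindent\emph{Step 1: The $\cC$-module $\cE/\cE_l$ can be generated by $h_I(q(d+l))$ elements.}

Put $z_i=x_i^q$. In characteristic $p$ we have $\ad(z_i)=\ad(x_i)^q$, and this kills $\cL/\pi\cL$ by nilpotence. So $z_i$ is central in $\overline{\cC}$. Hence $\Delta_i:=1\otimes z_i-z_i\otimes1$ lies in $\cE_1$, and $\Delta^\beta\in\cE_l$ whenever $|\beta|\geq l$.

The $\overline{\cC}$-module $\cE/\pi\cE=\overline{\cC}\otimes_\kappa\overline{\cC}^{\mathrm{op}}$ is generated by the elements $1\otimes x^\alpha z^\beta$ with all $\alpha_i<q$. Substituting $1\otimes z_i=z_i\otimes1+\Delta_i$, in which all terms are central, we see that it is also generated by the elements $(1\otimes x^\alpha)\Delta^\beta$ with all $\alpha_i<q$. Those with $|\beta|\geq l$ lie in the image of $\cE_l$. The others lie in $\overline{\cC}\otimes V$, where $V\subseteq\overline{\cC}$ is spanned by the monomials of degree at most $q(d+l)$. So $\cE/(\cE_l+\pi\cE)$ is generated by $\dim V$ elements. Since $\pi^l\cE\subseteq\cE_l$, lifts of these elements generate $\cE/\cE_l$.

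\medskip
\noindent\emph{Step 2: Operators that extract coefficients.}

Choose $m\geq1$ with every $t_i=\pi^mw_i$ in $\phi(U(\cL))$, and regard the $t_i$ as elements of $\cC$. Let $T_i\in\cE$ be left multiplication by $t_i$ if $i\leq r$, and right multiplication by $t_i$ if $i>r$. Then $T^\mu(t^\gamma)=t^{\gamma+\mu}$. By \eqref{partials}, each $\pi^{2m}\partial_i$ is also given by an element of $\cE$.

Fix $k$, and put $\Gamma=\{\gamma\in\mathbb{N}^{2r}:|\gamma|\leq k\}$ and $\varpi=(p\pi^{2m})^k$. For $\beta\in\Gamma$ define
\[
\theta_\beta:=\varpi\sum_{|\mu|\leq k-|\beta|}\frac{(-1)^{|\mu|}}{\mu!\,\beta!}\,T^\mu\partial^{\mu+\beta}.
\]
This is given by an element of $\cE$, because $\mu!\beta!$ divides $k!$, which divides $p^k$ in $\cO$. For $\gamma\in\Gamma$ we have $\theta_\beta(t^\gamma)=0$ unless $\gamma\geq\beta$, in which case
\[
\theta_\beta(t^\gamma)=\varpi\binom{\gamma}{\beta}\sum_{\mu\leq\gamma-\beta}(-1)^{|\mu|}\binom{\gamma-\beta}{\mu}t^{\gamma-\beta}.
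\]
By the binomial theorem, $\theta_\beta(t^\gamma)=\varpi\delta_{\beta\gamma}$ for all $\beta,\gamma\in\Gamma$.

\medskip
\noindent\emph{Step 3: Comparison of ranks.}

Let $l=(v_\pi(p)+2m)k+1$, so that $\pi^l\cO=\pi\varpi\cO$, and let $h=h_I(q(d+l))$. By Step 1, there are $\eta_1,\dots,\eta_h\in\cE$ and $a_{\beta j}\in\cC$ with $\theta_\beta\equiv\sum_ja_{\beta j}\eta_j$ modulo $\cE_l$. Evaluating at $t^\gamma$ gives
\[
\sum_{j=1}^ha_{\beta j}\,\eta_j(t^\gamma)\equiv\varpi\delta_{\beta\gamma}\pmod{\pi\varpi\cC}.
\]
So the product of the $|\Gamma|\times h$ matrix $(a_{\beta j})$ and the $h\times|\Gamma|$ matrix $(\eta_j(t^\gamma))$ is $\varpi(1+\pi B)$, where $B$ has entries in $\cC$. This product is invertible over the Banach algebra $C$. Hence $C^{|\Gamma|}$ is a direct summand of $C^h$. As $C$ is non-zero and Noetherian, $h\geq|\Gamma|=\binom{k+2r}{2r}$.

We have found constants $a,b$ with $h_I(ak+b)\geq\binom{k+2r}{2r}$ for all $k$. Since $h_I$ is non-decreasing, the result follows.
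\end{proof}

\subsection{Dimension Theory}

We recall the Hilbert polynomial \cite[Chapter 7]{KL}. Let $M$ be a $U(\cL/\pi\cL)$-module generated by a finite dimensional subspace $M_0$. For large $k$, the dimension of $\sum_{|\alpha|\leq k}x^\alpha M_0$ is a polynomial in $k$, whose degree $d(M)$ is independent of $M_0$. On modules with $d(M)\leq s$, the coefficient $e_s(M)$ of $k^s$ is non-negative, independent of $M_0$, and additive in short exact sequences.

We combine Proposition \ref{Bernstein} with the standard argument that dimension drops modulo a regular element.

\begin{proposition}\label{maximal}
Let $P$ be a prime ideal of $\hU_0$ with $U/(P\cap U)\cong A_r(K)$. Then $P$ is maximal.
\end{proposition}

\begin{proof}
Put $\cR=\cC_P$. Choose $c$ so that the image of each $x_i$ in $A_r(K)$ has degree at most $c$ in the $w_j$. The $\cO$-span in $\cR$ of the $x^\alpha$ with $|\alpha|\leq k$ is then free of rank at most $\binom{ck+2r}{2r}$, so $h_P(k)=O(k^{2r})$. Therefore $d(M)\leq2r$ for every finitely generated $\cR/\pi\cR$-module $M$.

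For a finitely generated $\cR$-module $M$, write $M[\pi]$ for the kernel of $\pi$ on $M$, and set
\[
\chi(M):=e_{2r}(M/\pi M)-e_{2r}(M[\pi]).
\]
By the snake lemma, $\chi$ is additive. It vanishes on modules killed by $\pi$, and hence on modules killed by a power of $\pi$. Factoring out the $\pi$-power torsion of $M$ now shows that $\chi(M)\geq0$.

Suppose that $I$ is a proper ideal strictly containing $P$. By Goldie's theorem, $I/P$ contains a regular element $f$ of $\hU_0/P$, and after scaling we have $f\in\cR$. Since $\cR f\cong\cR$, we get $\chi(\cR/\cR f)=0$. As $\cC_I$ is a quotient of $\cR/\cR f$, it follows that $\chi(\cC_I)=0$. But $\cC_I$ has no $\pi$-torsion, so $\chi(\cC_I)=\lim_kh_I(k)/k^{2r}$. This contradicts Proposition \ref{Bernstein}.
\end{proof}

\subsection{Locally closed ideals}

\begin{lemma}\label{centre-field}
If $P$ is a locally closed prime of $\hU_0$, then $Z(\hU_0/P)$ is a field.
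\end{lemma}

\begin{proof}
Let $R=\hU_0/P$, and suppose that $0\neq y\in Z(R)$ is not a unit of $R$. Multiplication by $y$ is injective because $R$ is prime, and its image is closed. By the open mapping theorem, there is $\varepsilon>0$ with $\|ya\|\geq\varepsilon\|a\|$ for all $a\in R$.

Let $c\in K$ with $|c|<\varepsilon$. Then $\|(y-c)a\|\geq\varepsilon\|a\|$ as well. If $(y-c)b=1$, then $\|cb\|<1$, so $yb=1+cb$ is a unit, which is impossible. Thus $y-c$ is a regular central non-unit. Let $Q_c$ be a prime minimal over $(y-c)R$. In a Noetherian ring, a prime minimal over a normal element has height at most one \cite[Theorem 4.1.11]{MR}, so $Q_c$ has height one.

The intersection $J$ of the non-zero primes of $R$ is non-zero by hypothesis, so each $Q_c$ is minimal over $J$. The $Q_c$ are pairwise distinct, whereas only finitely many primes are minimal over $J$. This is a contradiction.
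\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $P$ be any prime of $\hU_0$. The subalgebra $\hU_n/(P\cap\hU_n)$ is dense in $\hU_0/P$, so it is prime and its centre lies in $Z(\hU_0/P)$. Thus $P\cap\hU_n$ is prime, and it is weakly rational if $P$ is.

\medskip
\noindent$(i)$ To show that $P$ is maximal and that $\hU_n/(P\cap\hU_n)$ is a domain for large $n$, we may assume by section \ref{base-change} that $Z(\hU_0/P)=K$. Then $U/(P\cap U)$ is a Weyl algebra by Theorem \ref{classical}, so $P$ is maximal by Proposition \ref{maximal}. By Proposition \ref{comparison}, $\hU_n/(P\cap\hU_n)$ embeds in the domain $W_m$ for large $n$. Applying the maximality statement to the lattice $\pi^n\cL$ shows that $P\cap\hU_n$ is maximal for every $n$.

\medskip
\noindent$(ii)$ Here $U(\cL/\pi\cL)$ is a polynomial ring. In this situation, the affinoid Quillen Lemma of Ardakov and Wadsley \cite[Corollary 8.6]{AW} states that every endomorphism of a simple $\hU_0$-module is algebraic over $K$. So primitive ideals are weakly rational. Together with $(i)$, this shows that the conditions maximal, primitive and weakly rational are equivalent.

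Rational primes are always weakly rational. Conversely, a weakly rational $P$ is maximal, and a simple Noetherian ring has the same centre as its Goldie quotient ring, so $P$ is rational.

Maximal ideals are locally closed. If $P$ is locally closed, choose a maximal ideal $Q\supseteq P$. By Lemma \ref{centre-field}, $Z(\hU_0/P)$ is a field, so it embeds in $Z(\hU_0/Q)$, which is algebraic over $K$. Hence $P$ is weakly rational.

\medskip
\noindent$(iii)$ For $n\geq1$ the lattice $\pi^n\cL$ satisfies the hypothesis of $(ii)$. Apply $(ii)$ to the prime ideal $P\cap\hU_n$.\qed

\medskip
\noindent\textbf{Note:} Jones suggests in \cite[Section 6.3]{Jones} that Theorem \ref{A} should hold with $N=0$. He proves in \cite[Theorem 5.8]{Jones} that every locally closed prime of $\hU_0$ equals $\Ann_{\hU_0}\hD_0$ for some $\lambda:\cL\to\cO_{\overline{K}}$. That theorem, which we have not used above, combines with Theorem \ref{B}$(i)$ and Lemma \ref{levels} to give $N=0$, provided $\lambda$ may take values in a finite extension of $F$.

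\end{document}
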